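\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Minimal genus problem for $T^{2}$-bundles with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every oriented $T^2$-bundle over a closed oriented surface of genus $g\geq 2$, we determine the minimal genus of every class that has nonzero intersection with the fiber: the adjunction inequality is always sharp. We also find all classes represented by embedded tori, and the whole minimal genus function when the monodromy is cyclic and the fiber class is not torsion. This extends Nakashima's formula for $\Sigma_g\times T^2$. We show that his formula fails in general for classes orthogonal to the fiber, and for $g=1$.
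\end{abstract}
\maketitle

\section{Introduction}

\subsection{Minimal genus functions}
Every second homology class of a closed oriented smooth $4$-manifold is carried by a connected embedded surface. The minimal genus problem asks how small the genus of this surface can be.

\begin{definition}
For $\sigma\in H_2(M)$, let $G(\sigma)$ be the least genus of a connected smoothly embedded surface in $M$ representing $\sigma$.
\end{definition}

The function $G$ was computed for $\mathbb{CP}^2$ by Kronheimer and Mrowka~\cite{km}, and for $S^2$-bundles over surfaces by B.-H. Li and T.-J. Li~\cite{ll1}. Kronheimer~\cite{k}, Friedl and Vidussi~\cite{fv} and Nagel~\cite{ng} studied circle bundles over $3$-manifolds, and Hamilton~\cite{h} treated many classes in simply connected elliptic surfaces. A survey is given in~\cite{dl}.

The closest earlier work is that of Nakashima~\cite{n}. He computed $G$ for $\Sigma_g\times T^2$, and for the product of a circle with a circle bundle over $\Sigma_g$. All these $T^2$-bundles have trivial monodromy.

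\subsection{Main results}
Let $M$ be an oriented $T^2$-bundle over $\Sigma_g$ with fiber class $F$. If the monodromy along a closed curve $c\subset\Sigma_g$ fixes $v\in H_1(T^2)$, then a circle in the class $v$ sweeps out a class $c\otimes v\in H_2(M)$, well defined modulo $F$. We call $\sigma$ \emph{ruled} if there are a connected subsurface $R\subset\Sigma_g$ and a vector $v$, preserved up to sign by the monodromy over $R$, such that $\sigma$ is an integral combination of $F$ and classes $c\otimes v$ with $c\subset R$.

\begin{theorem}\label{main}
Let $M$ be any oriented $T^2$-bundle over $\Sigma_g$, $g\geq2$, and let $\sigma\in H_2(M)$.
\begin{enumerate}
\item If $F\cdot\sigma\neq0$, then
\begin{equation}\label{formula}
G(\sigma)=1+\tfrac12|\sigma\cdot\sigma|+(g-1)|F\cdot\sigma|.
\end{equation}
\item $G(\sigma)=1$ if and only if $\sigma$ is nonzero and ruled.
\item Suppose that the monodromy group is cyclic and $F$ is not torsion. Then
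\[
G(\sigma)=\begin{cases}
0&(\sigma=0)\\
1+\frac12|\sigma\cdot\sigma|+(g-1)|F\cdot\sigma|&(*)\\
2&(\text{otherwise}),
\end{cases}
\]
where $(*)$ means that $F\cdot\sigma\ne0$, or $\sigma\cdot\sigma\neq0$, or $\sigma$ is nonzero and ruled.
\end{enumerate}
\end{theorem}

For the product bundle, (3) is the main theorem of \cite{n} for $g\geq 2$. Parts (1) and (2) assume nothing about the monodromy or the Euler class. It is natural to hope that (3) holds for all bundles with $F$ not torsion. This is false, and neither $F\cdot\sigma\neq 0$ nor $g\geq2$ can be dropped from (1).

\begin{theorem}\label{fail}
For each $g\geq1$ there is a $T^2$-bundle over $\Sigma_g$ with a section and with abelian monodromy that has the following property.
\begin{enumerate}
\item If $g\geq2$, some class satisfies $F\cdot\sigma=0$, $|\sigma\cdot\sigma|=2$ and $G(\sigma)\geq3$.
\item If $g=1$, some class satisfies $F\cdot\sigma=2$, $\sigma\cdot\sigma=0$ and $G(\sigma)=2$.
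\end{enumerate}
\end{theorem}

For non-cyclic monodromy we do not determine $G$ on the classes with $F\cdot\sigma=0$ that are not ruled.

Nakashima reduces a class to a normal form by diffeomorphisms of the base and the fiber. Most of these are not available for a general bundle. We instead cut the base into planar pieces with monodromy $\pm I$. The class $\sigma$ then gives a flow on the dual graph with values in $(\Z/n)^2$, where $n=F\cdot\sigma$. In Section~\ref{prelim} we change the cut, one prime factor of $n$ at a time, until this flow is sufficiently spread out. Over each piece we then build surfaces by a relative and twisted version of the construction of Kronheimer~\cite{k} and Friedl--Vidussi~\cite{fv}. In Section~\ref{proof} we move all the self-intersection into one piece, glue, and connect the components by the circle sum of Li and Li~\cite{ll2}. Section~\ref{cor} contains corollaries, and Section~\ref{ex} proves Theorem~\ref{fail}.

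\subsection{Notations}
We write $B=\Sigma_g$, $p:M\to B$ and $M_P=p^{-1}(P)$. Let $V$ be the local system of first homology groups of the fibers, with intersection form $\det$. We take the structure group to be affine. Over a circle or a surface with boundary, a section identifies the bundle with the flat bundle $V_\R/V$.

The bundle $T^vM$ tangent to the fibers is $p^*V_\R$. Its Euler class vanishes, since $H^2(SL_2(\Z);\Q)=0$. The classes with $F\cdot\sigma=0$, taken modulo $F$, form the group $H_1(B;V)$ with its intersection form. Since $M$ is aspherical for $g\geq 1$, we have $G(\sigma)=0$ only for $\sigma=0$.

\section{Preliminaries}\label{prelim}

In this section $g\geq2$. In the first three subsections we fix $\sigma$ with $n=F\cdot\sigma>0$.

\subsection{Decompositions of the base and their flows}
Call a simple closed curve in $B$ \emph{plain} if its monodromy is $I$, and \emph{twisted} if it is $-I$. Kasuya and Noda~\cite[Corollary 1.2]{kn} proved that there are $g$ disjoint curves with connected complement, each of them plain or twisted. A band sum of two twisted curves is plain, so we may assume that at most one is twisted. If there is one, we call it $b$ and speak of the \emph{twisted case}.

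A \emph{decomposition} is a finite set of disjoint plain curves which, together with $b$, cuts $B$ into planar \emph{pieces}. We require the two sides $b_\pm$ of $b$ to lie on the same piece $P_*$. The graph $\Gamma$ of the decomposition has the pieces as vertices and the plain curves as edges. The monodromy group is $\{\pm I\}$ over $P_*$ and trivial over the other pieces. A decomposition with one piece is a \emph{rose}, and its edges are \emph{petals}.

Choose a section over a piece $P$, and let $c$ be a boundary curve of $P$. Then $H_1(M_c)$ is $\Z\oplus V$ if $c$ is plain, and $\Z\oplus V/2V$ if $c$ is twisted. The class $\sigma$ cuts out a class $(n,v)\in H_1(M_c)$, and a change of section changes $v$ by a multiple of $n$. So each end of an edge has a \emph{label} $v\in V/nV$. For even $n$, the sides $b_\pm$ have labels $\beta_\pm\in V/2V$.

The labels at the two ends of an edge are opposite under parallel transport. In the same way, $\beta_+$ and $\beta_-$ are both zero or both nonzero. The classes over $\partial P$ add up to zero in $H_1(M_P)$, so
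\begin{equation}\label{kirchhoff}
\sum v=0\ \text{ at }P\neq P_*,\qquad
\sum v\equiv\beta_++\beta_-\pmod 2\ \text{ at }P_*\ \text{ for even }n.
\end{equation}
We regard the labels as a flow on $\Gamma$.

We use two kinds of moves. First, we may contract an edge between different vertices by erasing a curve, and split a vertex by adding one. Second, we may \emph{slide} an end of an edge $e$, by pushing this foot of the handle along a path $w$ in $B$ that crosses neither $e$ nor $b$. Each time $w$ crosses a curve, that curve is replaced by its band sum with a copy of $e$. Hence the label of the moving end is transported along $w$ and added to the flow on each edge that $w$ crosses. The monodromy over $\Gamma-e$ does not change.

Let $d$ be the greatest common divisor of $n$ and the coordinates of all labels of edges. The moves are reversible, and new labels are sums of transported old ones, so $d$ does not change. For a prime $\ell$ dividing $n/d$, divide the labels by $d$ and reduce them modulo $\ell$. This gives a nonzero flow with values in $V/\ell V$, the \emph{$\ell$-flow}. An edge is \emph{$\ell$-live} if its $\ell$-label is nonzero. If $\ell\nmid n/d$, no edge is $\ell$-live.

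\begin{definition}
Let $v$ be a label of an edge, and let $\ell^j$ be the exact power of a prime $\ell$ dividing $\gcd(n,v)$. If $\ell^{j+1}\mid n$, we say that $v$ \emph{excludes} the line in $V/\ell V$ spanned by $v/\ell^j$. A nonzero $\beta_\pm$ excludes the line it spans in $V/2V$. A piece is \emph{admissible} if there is no prime $\ell$ at which its labels exclude all $\ell+1$ lines.

The piece $P_*$ is \emph{exceptional} if $d$ and $n/d$ are even, it has exactly two plain ends, with labels $r$ and $r'$, and $r/d$, $r'/d$, $\beta_+=\beta_-$ are the three nonzero vectors of $V/2V$.
\end{definition}

By the Chinese remainder theorem, an admissible piece has a primitive vector $t\in V$ with
\begin{equation}\label{direction}
\gcd(n,\det(t,v))=\gcd(n,v)\ \text{ for all its labels }v,\qquad t\not\equiv\beta_\pm\pmod2.
\end{equation}
The last condition is only imposed for $P_*$ and even $n$.

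\begin{lemma}\label{vertex}
In the following statements, a condition on $\ell$-live ends is only required when $\ell\mid n/d$.
\begin{enumerate}
\item A piece $P\ne P_*$ with three ends is admissible if two of them are $2$-live and the third is not.
\item A piece $P\neq P_*$ with four ends is admissible if all four are $2$-live, and two or four are $3$-live.
\item If $P_*$ has two plain ends and both are $2$-live, it is admissible or exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Labels of edges exclude nothing at primes not dividing $n/d$. At the other primes we count lines using \eqref{kirchhoff}. If exactly two ends at $P\neq P_*$ are $\ell$-live, they exclude the same line. Four nonzero vectors in $\FF_2^2$ with sum zero are equal in pairs. Four pairwise independent vectors in $\FF_3^2$ never have sum zero. This proves (1) and (2).

In (3), only $\ell=2$ with $n/d$ even can cause trouble. If $d$ is odd, then $r,r',\beta_+,\beta_-$ have sum zero modulo $2$, so they exclude at most two lines. If $d$ is even, then $\beta_+=\beta_-$, and three excluded lines make $P_*$ exceptional.
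\end{proof}

\subsection{Choice of the decomposition}
Our aim is the following.

\begin{proposition}\label{good}
There is a decomposition such that
\begin{enumerate}
\item[(a)] for each prime $\ell\mid n/d$, the $\ell$-live edges connect all vertices of $\Gamma$;
\item[(b)] each piece is admissible or exceptional.
\end{enumerate}
\end{proposition}

We first prove two lemmas for the untwisted case, in which $V$ is a local system on $\Gamma$.

\begin{lemma}\label{slide}
Assume that we are in the untwisted case. Let $\ell$ be an odd prime, and let $e$ be an $\ell$-live edge with $\Gamma-e$ connected. If $\ell=3$, assume that $e$ is not $2$-live. Let $W\subset V/\ell V$ be the local system over $\Gamma-e$ generated by the $\ell$-label $x$ of one end of $e$, and let $U$ be a simple quotient of $W$.

For every cycle $z\in H_1(\Gamma-e;U)$, there is a slide of $e$ along a loop that does not change the flows at primes smaller than $\ell$, and adds to the $\ell$-labels of $\Gamma-e$ elements of $W$ whose images in $U$ are the coefficients of $z$.
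\end{lemma}

\begin{proof}
Let $K$ be the kernel and $\Delta$ the image of the action of $\pi_1(\Gamma-e)$ on $U$. If $\ell$ divides $|\Delta|$, then $\dim U=2$ and $\Delta$ contains transvections with different fixed lines, so $\Delta=SL_2(\FF_\ell)$. Thus either $|\Delta|$ is prime to $\ell$ or $-1\in\Delta$. In both cases $H_1(\Delta;U)=0$. The exact sequence
\[H_1(K)\otimes U\to H_1(\Gamma-e;U)\to H_1(\Delta;U)\]
shows that the first map is onto. The translates of the image $\bar x$ of $x$ span $U$, and translating $\bar x$ has the same effect as conjugating the loop. So every cycle has the form $w\otimes\bar x$ with $w\in K$.

Put $\nu=1$ if $\ell=3$. Otherwise put $\nu=\prod\ell'\,|SL_2(\FF_{\ell'})|$, taken over the primes $\ell'<\ell$. Since $|SL_2(\FF_{\ell'})|=\ell'(\ell'-1)(\ell'+1)$, the number $\nu$ is prime to $\ell$. Choose $w\in K$ with $w\otimes\bar x=z/\nu$, and slide along $w^\nu$. If $\ell\geq5$, this loop is the $\ell'$-th power of a loop acting trivially on $V/\ell'V$, so the $\ell'$-flow is unchanged. If $\ell=3$, the $2$-flow is unchanged because $e$ is not $2$-live.
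\end{proof}

A \emph{ladder} has $m$ cyclically ordered \emph{stations}. Each station consists of two vertices joined by a \emph{rung}. In each of the $m$ gaps between consecutive stations, two \emph{rim edges} match the vertices of one station with those of the next. The rim edges form one circle (a \emph{M\"obius ladder}) or two circles (a \emph{prism}). The greedy choice in the next proof is of the kind used by Seymour~\cite{s} for nowhere-zero flows.

\begin{lemma}\label{ladder}
In Lemma~\ref{slide}, suppose that $\Gamma$ is a ladder with $m\geq2$ and that $e$ is a rung. Then we can choose the slide so that all rim edges outside one gap become $\ell$-live. In particular, the $\ell$-live edges then connect all vertices.
\end{lemma}

\begin{proof}
Number the stations so that $e$ is the rung at station $0$. We build $\Gamma-e$ from the rung at station $1$ by attaching paths, called ears. For $i=2,\dots,m-1$, attach the rung at station $i$ together with the two rim edges from station $i-1$. Then attach the two rim paths of length two through the ends of $e$. Each ear contains exactly two rim edges.

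Attaching an ear increases $\dim H_1(\,\cdot\,;U)-\dim H_0(\,\cdot\,;U)$ by $\dim U$. So $H_1$ grows unless $H_0$ drops from $U$ to $0$, which happens at most once. Hence each ear, with at most one exception, has a cycle that is nonzero on all its edges and zero on all later ears.

We choose $z$ as a combination of these cycles, from the last ear to the first. An edge with $\ell$-label $v$ will be $\ell$-live after the slide if $v\notin W$, or if the image of $v$ in $U$ plus the coefficient of $z$ is nonzero. Each of the two rim edges of an ear therefore forbids at most one of the $\ell\geq3$ multiples of its cycle. So we can make all rim edges $\ell$-live outside the exceptional ear. If that ear passes through an end of $e$, one of its two edges is $\ell$-live by \eqref{kirchhoff}.

The rim edges outside one gap form two paths that contain all vertices, and $e$ joins them.
\end{proof}

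\begin{proof}[Proof of Proposition~\ref{good}]
\emph{Step 1: the prime $2$.} If $n/d$ is odd, take any rose and call one of its petals a \emph{core} petal. If $n/d$ is even, choose among the roses obtainable by our moves one with the fewest $2$-live petals, and call these the core petals.

Ends of different core petals have different $2$-labels. Otherwise, sliding one of these ends around the other petal would make the $2$-label of that petal zero. There are only three nonzero vectors in $V/2V$. If there were three core petals, each would use one of them. Sliding the first around the second would then give the second the label of the third, contradicting what we just proved.

So there are one or two core petals. If there are two, then one of them has equal $2$-labels at its two ends, and in the untwisted case both do, by \eqref{kirchhoff}. The other petals can be slid anywhere without changing the $2$-flow. They will become rungs.

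\emph{Step 2: the twisted case.} If there are two core petals, take one with equal $2$-labels and slide both its ends to a new vertex $o$ on the other. This does not change the $2$-labels of the other petal, which we call the rim. If there is one core petal, it is the rim and there is no vertex $o$. Attach the remaining $m\geq 0$ petals so that the rim passes in order through
\[P_*,\ x_1,\dots,x_m,\ o,\ y_m,\dots,y_1,\ P_*\]
and the $i$-th rung joins $x_i$ to $y_i$. If $n/d$ is even, the rim and the loop at $o$ are $2$-live and the rungs are not. If $P_*$ is the only vertex, we are done by Lemma~\ref{vertex}. Otherwise let $e_0$ be the loop at $o$, or the last rung if there is no $o$.

Let $\ell\mid n/d$ be an odd prime, $e$ an $\ell$-live edge, and $C$ a closed path in $\Gamma-e$ based at $P_*$. Choose a path $\gamma$ in $\Gamma-e$ from an end of $e$ to $P_*$, and let $x\neq0$ be the $\ell$-label of that end, transported along $\gamma$. Lift these paths to $B$. The loop
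\[w=\gamma\,C\,b_+\,C^{-1}\,b_+\,\gamma^{-1}\]
has trivial monodromy. Since $b_+$ reverses the sign of the transported vector, sliding along $w^k$ adds the transport of $2kx$ along $C$ to the $\ell$-flow. We take $k$ divisible by all other primes dividing $n/d$, so that the other flows are unchanged. The residue of $k$ modulo $\ell$ is still arbitrary.

If $e_0$ is not $\ell$-live, we make it so, using any $\ell$-live $e$ and a path $C$ that crosses $e_0$ once. Such a path exists because $\Gamma-e-e_0$ is connected. Now take $e=e_0$. Let the $i$-th \emph{level} consist of the two rim edges that lead to $x_i$ and $y_i$ from the side of $P_*$. If $o$ exists, the two rim edges at $o$ form one more level. For the last level let $C$ be the rim. For an earlier level $i$, let $C$ follow the rim to $x_i$, cross the rung and return from $y_i$.

Treat the levels from the last to the first. Each of the two edges of a level forbids at most one residue of $k$, so all of them can be made $\ell$-live. Then (a) holds at $\ell$, and all four ends at $o$ are $\ell$-live. After doing this for every odd $\ell\mid n/d$, we obtain (b) from Lemma~\ref{vertex}.

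\emph{Step 3: the untwisted case with one core petal.} Attach the other $m=g-1$ petals to the core petal to form a M\"obius ladder. If $n/d$ is even, exactly the rim edges are $2$-live. Treat the odd primes $\ell\mid n/d$ in increasing order. If no rung is $\ell$-live, the whole rim is. If $m=1$, any $\ell$-live edge joins the two vertices. In the remaining case apply Lemma~\ref{ladder}. This gives (a), and Lemma~\ref{vertex}(1) gives (b).

\emph{Step 4: the untwisted case with two core petals.} Split the vertex so that the two core petals are joined by a new edge, and attach the other petals to form a prism with $m=g-1$ stations. Exactly the rim edges are $2$-live. At each station the two rims have different $2$-labels. Indeed, we may contract the rung there and slide the other rungs to it, and then Step 1 applies. We use the following consequence.
\begin{enumerate}
\item[$(\dagger)$] Contract a rung. At the resulting vertex, slide an end of one rim once around the other rim. Then both rims stay $2$-live.
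\end{enumerate}

Suppose that $m\leq2$, and contract all rungs. We get either a rose with two petals, or two vertices joined by four edges, so (a) holds. By Lemma~\ref{vertex}(2), condition (b) can only fail if $m=2$ and exactly three edges are $3$-live. Their $3$-labels must then be pairwise independent at one of the vertices. At that vertex, apply $(\dagger)$ to slide around the rim containing the fourth edge, starting along its $3$-live edge. By independence, all four edges become $3$-live, and (b) holds.

Suppose that $m\geq3$. We will contract one rung at the end, and we choose it now. If $3\nmid n/d$, choose any rung. Otherwise there are three cases.
\begin{itemize}
\item If some rung is $3$-live, apply Lemma~\ref{ladder}, and choose a station not adjacent to the exceptional gap.
\item If no rung is $3$-live and both rims are, choose any station.
\item If only one rim is $3$-live, choose any station and apply $(\dagger)$ to slide this rim around the other. Both rims become $3$-live. Then split the vertex again to restore the prism.
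\end{itemize}
In each case, after contraction of the chosen rung, (a) holds at $2$ and $3$, and Lemma~\ref{vertex} gives (b). These properties depend only on the $2$-flow and the $3$-flow.

Now treat the primes $\ell\geq5$ dividing $n/d$ in increasing order. If some rung is $\ell$-live, apply Lemma~\ref{ladder}. If both rims are $\ell$-live, (a) holds at $\ell$ after the contraction. If only one rim is $\ell$-live, apply Lemma~\ref{slide} to an edge $e$ of this rim and any nonzero cycle $z$. Such a cycle exists because $\chi(\Gamma-e)<0$, and it is nonzero on a rung or on the other rim. This brings us to one of the two previous cases. Finally, contract the chosen rung.
\end{proof}

\subsection{Surfaces over a piece}
If $c$ is plain, $M_c$ is a $3$-torus. A \emph{standard link} in the class $(n,v)$ is a union of $\gcd(n,v)$ parallel closed geodesics. It is unique up to isotopy.

Write $M_b=[0,1]\times T^2/(1,x)\sim(0,-x)$. A \emph{standard link} in $M_b$ is the image of $[0,1]\times X$, where $X=-X$ has $n$ points, at most two of which satisfy $2x=0$. Its class is $(n,2\sum_{x\in X}x)$, and every class $(n,\beta)$ arises in this way. The points with $2x=0$ determine the link up to isotopy.

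After a homotopy of the sections, the flat models on the two sides of a curve are glued by an affine map. So being standard does not depend on the side.

Let $L$ consist of one standard link over each boundary curve of a piece $P$, in the classes cut out by $\sigma$. Let $\mathcal H(L)$ be the set of classes in $H_2(M_P,L)$ with boundary $[L]$. Choose a nowhere zero section of $T^vM$ along $L$. For $\xi\in\mathcal H(L)$, define $q(\xi)$ as the self-intersection number of $\xi$ minus the Euler number of $T^vM$ on $\xi$, both relative to this section. The number $q(\xi)$ does not depend on the section. It is multiplicative under coverings, and it vanishes on embedded surfaces transverse to the fibers. For $\tau\in H_2(M_P)$ we have
\begin{equation}\label{qchange}
q(\xi+\tau)=q(\xi)+2\,\xi\cdot\tau+\tau\cdot\tau.
\end{equation}

\begin{lemma}\label{section}
Let $E$ be a possibly non-orientable circle bundle over a compact oriented surface $R$ without closed components, and let $s$ be a section over $\partial R$. Every class in $H_2(E,s(\partial R))$ with boundary $[s]$ is represented by a section extending $s$.
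\end{lemma}

\begin{proof}
Let $\lambda$ be the orientation system of the fibers. The obstruction to extending $s$ lies in $H^2(R,\partial R;\lambda)=H_0(R;\lambda)$. This group injects into $H_1(E)$, where the obstruction becomes $\pm[s]=0$. The extensions form a torsor over $H^1(R,\partial R;\lambda)=H_1(R;\lambda)=H_2(E)$, compatibly with their relative classes.
\end{proof}

\begin{proposition}\label{block}
Let $P$ be admissible or exceptional. Every $\xi\in\mathcal H(L)$ is represented by an embedded surface with boundary $L$ and Euler characteristic $n\chi(P)-|q(\xi)|$. Each component has positive degree over $P$. The surface is positively transverse to the fibers except over finitely many small disks, and everywhere if $q(\xi)=0$. If $P\neq P_*$, then $2d$ divides $q(\xi)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction for admissible $P$.} Take $t$ as in \eqref{direction}. Let $\pi:M_P\to N$ be the quotient by the circles in the direction $t$. This circle bundle has a section. The manifold $N$ is a circle bundle over $P$ with fiber coordinate $y$. The monodromy $-I$ reverses both $y$ and $t$.

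By \eqref{direction}, we can isotope $L$ through standard links so that $\pi$ embeds it as $\{ny=f_0\}$. Here $f_0$ is a section over $\partial P$ of the bundle $\bar N=N/(\frac1n\Z)$. Indeed, over a plain curve each geodesic projects to a simple closed curve, and we space these evenly. Over $b_\pm$, the points with $2x=0$ have different $y$-coordinates, and we can move the other points in pairs.

Taking preimages under $N\to\bar N$ identifies the subgroups of $H_1$ generated by the fibers, and identifies $H_2(\bar N)$ with $H_2(N)$. So by Lemma~\ref{section}, $f_0$ has an extension $f$ such that $S=\{ny=f\}$ represents $\pi_*\xi$. The surface $S$ is an $n$-fold cover of $P$.

The image of $\xi$ in $H_2(M_P,\pi^{-1}S)$ projects to zero in $H_2(N,S)$. By the Gysin sequence, it is $[\pi^{-1}\gamma]$ for a unique $\gamma\in H_1(N,S;\Z t)$. The components of $N-S$ are interval bundles. So this group is free, with one generator for each component: a fiber segment oriented by $y$, with coefficient $t$. Let $\mu_j$ be the coefficients of $\gamma$. Represent $\gamma$ by $s=\sum|\mu_j|$ disjoint segments.

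Over a small disk in $S$ around each endpoint of a segment, take a helicoid, on which the $t$-coordinate is plus or minus the angle about the center. Choose the sign so that it glues to the cylinder $\pi^{-1}(\text{segment})$ as an oriented surface. What remains of $\xi$ is carried by $\pi^{-1}S$ and has degree zero over the disks. By Lemma~\ref{section}, it is represented by a section of $\pi$ over the rest of $S$. After smoothing, we have an embedded surface in the class $\xi$ with Euler characteristic $n\chi(P)-2s$. It remains to show that $|q(\xi)|=2s$.

\emph{Step 2: trivial monodromy.} Rotation by $1/n$ permutes the $k$ components of $S$ cyclically. Over each boundary curve, all components of $L$ have the same degree in the direction $t$. So the total degree of $L$ is the same over each component of $S$, and it is zero because $L$ bounds. Hence $L$ extends to a section of $\pi$ over $S$, with a class $\xi_0$ satisfying $q(\xi_0)=0$.

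Now $\xi-\xi_0=[\pi^{-1}\delta]$ for a $1$-cycle $\delta$ in $N$. As $\delta$ is closed, it crosses the $k$ components of $N-S$ the same algebraic number $\mu$ of times. Thus all $\mu_j$ equal $\mu$, and \eqref{qchange} gives $|q(\xi)|=2k|\mu|=2s$. Since $P$ is planar, $k$ is the greatest common divisor of $n$ and the numbers $\det(t,v)$. So $d\mid k$.

\emph{Step 3: admissible $P_*$.} Pass to the double cover of $P_*$ on which the monodromy is trivial. Over each boundary curve, $L$ lifts to parallel geodesics. The lifted segments in any one component of the complement of the lifted $S$ all have the same sign. So the computation of Step 2 applies to the lift, and gives $|2q(\xi)|=2\cdot2s$.

\emph{Step 4: exceptional $P_*$.} Let $c,c'$ be the plain boundary curves, with classes $(n,r)$ and $(n,r')$. Let $z\in V$ be a primitive lift of $\beta_\pm$. Let $M'$ be the quotient of $M_{P_*}$ by the translation by $z/2$. Its fiber lattice is $V'=V+\Z\frac z2$, and $2V'=2V+\Z z$.

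Define a link $L'$ of even degree $n/2$ in $\partial M'$ as follows. Over $c$ and $c'$, take standard links in the classes $(n/2,r/2)$ and $(n/2,r'/2)$. Over $b_\pm$, the points of $L$ with $2x=0$ have the form $x_\pm$ and $x_\pm+z/2$. Take there the standard link whose points of order at most two are $x_\pm$ and $x_\pm+z/4$. The preimage of $L'$ is standard and isotopic to $L$, so we may assume that it is $L$.

The vectors $r/d$ and $r'/d$ are equal and nonzero in $V'/2V'$, and both twisted labels of $L'$ are $z/2$. So $L'$ excludes at most two lines at each prime. Also $L'$ is null-homologous, since $r/2+r'/2+z\in2V'$. By Steps 1--3, applied in $M'$, the proposition holds for the preimage of every class in $\mathcal H(L')$.

The group $\pi_1(P_*)$ is free on $c,c',b_+$, so $H_2(M_{P_*})$ is generated by $F$, $c\otimes V$ and $c'\otimes V$. Preimages of classes of $M'$ give $F$, $c\otimes2V'$ and $c'\otimes2V'$. It therefore suffices to be able to add multiples of $c\otimes(r/d)$ and $c'\otimes(r'/d)$. The first of these has intersection number $\det(r/d,r)=0$ with $L$ in the $3$-torus $M_c$. So it is swept out by one component of $L$ under a loop of translations, which we choose to avoid the other components. Inserting this isotopy in a collar adds the class without changing the Euler characteristic or $q$. The same applies to $c'$.
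\end{proof}

\subsection{The adjunction inequality and embedded tori}
Let $X$ be a closed symplectic $4$-manifold with $b_2^+\geq2$. Taubes~\cite{ta} proved that $c_1(X)$ is a Seiberg--Witten basic class. The adjunction inequality~\cite{km} then gives
\[2G(\sigma)-2\geq\sigma\cdot\sigma+|\langle c_1(X),\sigma\rangle|\]
for every non-torsion class with $\sigma\cdot\sigma\geq0$.

\begin{lemma}\label{lower}
If $F$ is not torsion and $\sigma\neq0$, then $G(\sigma)\geq1+\frac12|\sigma\cdot\sigma|+(g-1)|F\cdot\sigma|$.
\end{lemma}

\begin{proof}
The claim is clear for torsion classes. By Thurston~\cite{th}, $M$ has a symplectic form with symplectic fibers. Since $TM=T^vM\oplus p^*TB$, we have $|\langle c_1,\sigma\rangle|=(2g-2)|F\cdot\sigma|$, and the Euler characteristic and the signature of $M$ vanish. So $b_2^\pm=b_1-1\geq2g-1$, and the inequality above applies. If $\sigma\cdot\sigma<0$, reverse the orientation of $B$.
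\end{proof}

\begin{lemma}\label{tori}
A class is represented by an embedded torus if and only if it is ruled. For a class that is ruled over $R$, the torus can be chosen in $M_R$.
\end{lemma}

\begin{proof}
Let $\sigma$ be ruled over $R$ with a vector $v$, which we may take primitive. Let $\pi:M_R\to N$ be the quotient by the circles in the direction $v$. Then $\sigma$ is represented by the preimage of a link in $N$, with the circle bundle oriented along each component. As $N$ is connected, band sums turn this link into a knot. Its preimage is a torus.

Conversely, let $\Sigma$ be an embedded torus, and give $B$ a hyperbolic metric. The image of $\pi_1(\Sigma)$ in $\pi_1(B)$ lies in the group generated by a primitive closed geodesic $\gamma$. Lifting $\Sigma$ to the corresponding cover shows that $\sigma=\gamma\otimes v+kF$, with $v$ fixed along $\gamma$. We may assume $v\neq0$.

The preimage of $\Sigma$ in $\mathbb H^2\times T^2$ is a disjoint union of surfaces, one for each lift $l$ of $\gamma$. The surface belonging to $l$ stays within a bounded distance of $l\times T^2$. Up to fibers, it is homologous there to $l\times v_l$, where $v_l$ is the transport of $v$. If $l$ and $l'$ cross, the two surfaces have intersection number $\pm\det(v_l,v_{l'})$, which must vanish. So at each self-crossing of $\gamma$ the two vectors agree up to sign. Hence $\sigma$ is ruled over a neighborhood of $\gamma$.
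\end{proof}

\section{The proof of the main theorem}\label{proof}

Part (2) of Theorem~\ref{main} follows from Lemma~\ref{tori}. By Lemma~\ref{lower}, parts (1) and (3) now only require constructions.

\subsection{Proof for the case $F\cdot\sigma\neq0$}\label{nonzero}
We may assume $n=F\cdot\sigma>0$. Take the decomposition of Proposition~\ref{good}. Over each of its curves, and over $b$, choose a standard link $L_c$ in the class cut out by $\sigma$. Represent $\sigma$ by a cycle that meets each $M_c$ in $L_c$. This writes $\sigma$ as a sum of relative classes $\xi_P$, and $\sum_Pq(\xi_P)=\sigma\cdot\sigma$.

Choose a root vertex, which is $P_*$ in the twisted case. For every other $P$, Proposition~\ref{block} gives $q(\xi_P)\in2d\Z$. We claim that all these numbers can be made zero.

Let $c$ be an edge between different vertices $P$ and $P'$, with label $v$, and put $d_c=\gcd(n,v)$. For $\tau\in H_2(M_c)$, we may add $\tau$ to $\xi_P$ and subtract it from $\xi_{P'}$ without changing $\sigma$. The number $\tau\cdot L_c$ can be any multiple of $d_c$. By \eqref{qchange}, we can thus move any multiple of $2d_c$ from $q(\xi_{P'})$ to $q(\xi_P)$.

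So it suffices to show that the elements $(d_c/d)(P-P')$ generate the free abelian group on the vertices, modulo the root. This can be checked modulo each prime $\ell$. There it says that the edges with $\ell\nmid d_c/d$ connect all vertices. If $\ell\nmid n/d$, these are all the edges. If $\ell\mid n/d$, they are the $\ell$-live edges, and Proposition~\ref{good}(a) applies. The claim follows.

Now $q(\xi_P)=\sigma\cdot\sigma$ at the root. Gluing the surfaces of Proposition~\ref{block} gives a closed embedded surface $\Sigma$ in the class $\sigma$ with
\[\chi(\Sigma)=n(2-2g)-|\sigma\cdot\sigma|.\]

It remains to make $\Sigma$ connected. Since $g\geq2$, the decomposition contains a non-separating plain curve $c$. Every component of $\Sigma$ has positive degree over $B$, so it contains a component of $L_c$. Take a loop in $B$ that crosses $c$ once and avoids the disks over which $\Sigma$ is not transverse to the fibers. Its preimage in $\Sigma$ meets each component of $L_c$, always with the same sign. Hence each component of $L_c$ is non-separating in $\Sigma$.

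Suppose that two components of $L_c$ lie in different components of $\Sigma$. The parallel geodesics of $L_c$ correspond to points of a quotient $2$-torus. Exchange the two points by a half twist along an arc avoiding the others, and insert this isotopy of $L_c$ in a collar of $M_c$. This is a circle sum~\cite{ll2}. It joins the two components and changes neither the homology class nor the Euler characteristic. Repeating it, we obtain a connected surface whose genus is given by \eqref{formula}. This proves (1).

\subsection{Proof for the case $F\cdot\sigma=0$}
Suppose that the monodromy group is cyclic. The monodromy then factors through a surjection $H_1(B)\to\Z$. So there are standard generators $a_i,b_i$ such that $a_1$ has some monodromy $A$ and the others have monodromy $I$. In $H_1(B;V)$, write
\[\sigma=\sum_i(a_i\otimes u_i+b_i\otimes w_i),\qquad Au_1=u_1.\]
We choose a basis $y,t$ of $V$ and a subsurface $R$. If $A$ fixes a nonzero vector, take $At=t$ and $R=B$. Otherwise $u_1=0$. In that case take $t$ with $w_1\in\Z t$, and let $R$ be $B$ cut along $b_1$.

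In both cases $t$ is invariant over $R$. The $y$-components of the coefficients form a class $kx$, where $k\geq0$ and $x$ is a plain simple closed curve not separating $R$. Let $\pi:M_R\to N$ be the quotient by the circles in the direction $t$, and let $T\subset N$ be the torus over $x$. It lifts to a torus $\tilde T\subset M$ in the class $x\otimes y$, and
\[\sigma=k[\tilde T]+[\pi^{-1}\delta]\]
for a knot $\delta\subset N$. Since $T$ does not separate $N$, we may choose $\delta$ to cross $T$ always in the same direction. Then $k$ parallel copies of $\tilde T$ meet the torus $\pi^{-1}\delta$ in $\frac12|\sigma\cdot\sigma|$ points of the same sign.

If $\sigma\cdot\sigma\neq0$, resolving these points gives a connected surface of genus $1+\frac12|\sigma\cdot\sigma|$. If $\sigma\cdot\sigma=0$, then $k=0$ or $\delta$ misses $T$. In the second case, Lemma~\ref{tori} represents $k[\tilde T]$ by one torus over a thin annulus around $x$, and we tube it to $\pi^{-1}\delta$. So $G(\sigma)\leq2$. Together with (1), (2) and Lemma~\ref{lower}, this proves (3).\qed

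\section{Corollaries}\label{cor}

Let $M$ be any oriented $T^2$-bundle over $\Sigma_g$ with $g\geq2$.

\subsection{Minimal complexity functions}
The complexity of a surface is the sum of $\max(0,-\chi)$ over its components. Let $x(\sigma)$ be the least complexity of a possibly disconnected embedded surface representing $\sigma$.

\begin{corollary}
If $F\cdot\sigma\neq0$, then $x(\sigma)=|\sigma\cdot\sigma|+(2g-2)|F\cdot\sigma|$.
\end{corollary}

\begin{proof}
For the lower bound, apply Lemma~\ref{lower} to each homologically nontrivial component and add. Theorem~\ref{main}(1) gives the upper bound.
\end{proof}

\subsection{Multisections}
An \emph{unbranched multisection} is an embedded surface that is positively transverse to all fibers.

\begin{corollary}
A class $\sigma$ is represented by a connected unbranched multisection if and only if $F\cdot\sigma>0$ and $\sigma\cdot\sigma=0$.
\end{corollary}

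\begin{proof}
The normal bundle of such a surface is $T^vM$, so the conditions are necessary. If they hold, all $q(\xi_P)$ vanish in Section~\ref{nonzero}, and the surface built there is positively transverse to all fibers.
\end{proof}

\section{Classes for which the formula fails}\label{ex}

Let $A=\left(\begin{smallmatrix}1&6\\6&37\end{smallmatrix}\right)$, a hyperbolic matrix congruent to $I$ modulo $6$. Let $M$ be the flat bundle $V_\R/V$ over $\Sigma_g$ with monodromy $A$ along $a_1$, $-I$ along $b_1$, and $I$ along the other standard generators.

\begin{proof}[Proof of Theorem~\ref{fail}(1)]
Choose $u\in V-2V$ and put $u'=\frac12(A-I)u$. Then $a_1\otimes u+b_1\otimes u'$ is a cycle supported in a one-holed torus. Let $y,t$ be a basis of $V$, and let $\sigma$ be a class with $F\cdot\sigma=0$ whose image in $H_1(B;V)$ is
\[a_1\otimes u+b_1\otimes u'+a_2\otimes y+b_2\otimes t.\]
We use the following observation twice. If a one-holed torus has nontrivial monodromy contained in $\{\pm A^k\}$, then the intersection form on its homology with coefficients in $V$ vanishes. Indeed, the monodromy is abelian, so $V$ extends over the closed torus. Some element acts without eigenvalue $1$, so $H_1(T^2;V_\Q)=0$. In particular, $|\sigma\cdot\sigma|=2$.

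Suppose that a connected embedded surface $\Sigma$ of genus at most $2$ represents $\sigma$. Let $B'\to B$ be the cover corresponding to the image of $\pi_1(\Sigma)$. The map $H^1(B')\to H^1(\Sigma)$ is injective, and its image is isotropic because $\Sigma$ has degree zero over $B$. So $b_1(B')\leq2$. Hence $B'$ is the interior of a planar surface with at most three boundary curves, or of a one-holed torus. The surface $\Sigma$ lifts to the bundle over $B'$ with the same normal bundle. It therefore gives a class of square $\pm2$ in $H_1(B';V)$.

Suppose that $B'$ is planar. Modulo $3$, the monodromy is $\pm I$, and at most two boundary curves have monodromy $-I$. So $H_1(B';V/3V)$ is generated by cycles supported on boundary curves, and its intersection form vanishes. This contradicts $3\nmid 2$.

So $B'$ is a one-holed torus, and by the observation its monodromy is trivial. Then every loop in $B'$ has exponent sum zero in $a_1$. The monodromy of $M$ is trivial modulo $2$, so $\sigma$ reduces to an element of $H_1(B;\Z/2)\otimes V$, and its coefficient at $a_1$ must vanish. But this coefficient is $u\not\equiv0$. Hence $G(\sigma)\geq3$.
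\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}(2)]
Let $g=1$. Let $S$ be the zero section, let $S'$ be the flat section through a point of order two, and put $\sigma=[S]+[S']$. These tori are disjoint and have square zero. So $F\cdot\sigma=2$, $\sigma\cdot\sigma=0$ and $G(\sigma)\leq2$. The class cut out by $\sigma$ in $H_1(M_{b_1})=\Z\oplus V/2V$ is $(2,\beta)$ with $\beta\neq0$.

Suppose that a torus represents $\sigma$. Its projection has degree two, so it is homotopic to a double covering $B'\to B$. Thus the torus is homotopic to a section of the bundle over $B'$. The monodromy over $B'$ contains $A^2$, so $H^1(B';V_\R)=0$. Hence the section is homotopic to a flat one, through some point $x\in T^2$.

If $b_1$ does not lift to a closed curve in $B'$, the two sheets pass through $x$ and $-x$. If it does lift, then $2x=0$, so $Ax=x$ and the two sheets coincide. In both cases the class cut out in $M_{b_1}$ is $(2,0)$, a contradiction. Hence $G(\sigma)=2$.
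\end{proof}

\end{document}
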